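\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\nc{\newcommand}
\nc\on{\operatorname}
\nc\Z{{\mathbf Z}} \nc\Q{{\mathbf Q}} \nc\T{{\mathbf T}}
\nc\F{{\mathbf F}} \nc\A{{\mathbb A}}
\nc\mf{\mathfrak} \nc\mc{\mathcal} \nc\ms{\mathscr}
\nc\wt{\widetilde} \nc\wh{\widehat} \nc\ol{\overline}
\nc\tG{{\wt G}} \nc\mO{{\mc O}} \nc\HH{\mathrm H} \nc\sH{\mathsf H}
\nc\UU{\mathsf U} \nc\oN{\ol N} \nc\la{\mathrm{la}}
\nc\GL{\on{GL}} \nc\Gal{\on{Gal}} \nc\Hom{\on{Hom}}
\nc\Sym{\on{Sym}} \nc\weight{\on{wt}} \nc\Art{\on{Art}}

\title{A short proof of triangulinity for eigenvarieties over CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

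\begin{document}
\maketitle

\begin{abstract}
We give a short proof of McDonald's theorem that points of Fu's eigenvarieties
for $\GL_n$ over a CM field carry trianguline Galois representations with the
predicted Sen weights. We still pass to the unitary group $U(n,n)$, but work one
point at a time, with the cohomology of discrete groups. Degree shifting then
reduces to computing a central character, and the passage to a family of cusp
forms rests on the fact that a torsion module tensored with a divisible module
is zero.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article reproves the main theorem of \cite{McD}, a local--global
compatibility at $p$ for finite slope $p$-adic automorphic forms on $\GL_n$ over
an imaginary CM field $F$.

Let $K^p\subset\GL_n(\A_F^{p,\infty})$ be a sufficiently small tame level, and
$\mf m$ a non-Eisenstein maximal ideal of the Hecke algebra of that level. For
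each $i\ge0$, Fu \cite{Fu} builds an eigenvariety $\mc E^i(K^p)_{\mf m}$ from
the derived Jacquet module of completed cohomology (see \S\ref{ss:points}). A
point of it is a pair $(x,\delta)$, where $x$ is a system of Hecke eigenvalues
and $\delta=(\delta_{j,\nu})_{1\le j\le n,\ \nu\mid p}$ is a character of the
diagonal torus of $\GL_n(F\otimes\Q_p)$. Scholze \cite{Sch} attaches to $x$ a
representation $\rho_x:\Gal_F\to\GL_n(\ol\Q_p)$. Put
$\epsilon=\varepsilon_{\rm cyc}\circ\Art_{F_\nu}$, and for a tuple
$\xi=(\xi_1,\xi_2,\dots)$ of characters of $F_\nu^\times$ define $\xi^\natural$
by $\xi_j^\natural=\xi_j\epsilon^{1-j}$.

\begin{theorem}[{\cite[Theorem 1.1]{McD}}]\label{main}
Assume that $F$ contains an imaginary quadratic field in which $p$ splits, and
that $\mf m$ is non-Eisenstein and decomposed generic. Let
$(x,\delta)\in\mc E^i(K^p)_{\mf m}$ and $\nu\mid p$. Then
$\rho_x|_{\Gal_{F_\nu}}$ is trianguline of parameter
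$\delta_\nu^\natural\cdot\delta'$ for some algebraic character $\delta'$, and
its $\tau$-Sen weights are $\weight_\tau(\delta_{j,\nu})+j-1$ for
$1\le j\le n$.
\end{theorem}

\subsection{History}
The subject begins with Kisin's crystalline periods on the eigencurve
\cite{Kis} and Colmez's notion of a trianguline representation \cite{Col}. After
\cite{BC,KPX,Liu}, triangulinity can be interpolated over any eigenvariety with
enough classical points. For $\GL_n/F$ with $n\ge2$, classical points are not
expected to be dense. Triangulinity was nevertheless conjectured by Hansen
\cite[Conjecture 1.2.2]{Han}, and the proof of Theorem \ref{main} in \cite{McD}
is the only earlier one that we know.

\subsection{Proof method}
The overall route is McDonald's, which was modelled on the ordinary case in
\cite[\S5]{ACC}. One moves $(x,\delta)$ to the boundary cohomology of
$\tG=U(n,n)$ in degree $d-1$, where $d=n^2[F^+:\Q]$, then into $\HH^d_c$, and
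deforms it there to cusp forms. We carry this out in four steps.
\begin{enumerate}
\item Replace Jacquet modules, once and for all, by the cohomology of $\GL_n(F)$
with coefficients in a space of locally analytic functions. All Hecke operators
act on the coefficients.
\item \emph{Degree shifting.} On one piece of the boundary, filter the
coefficients by order of vanishing along an orbit of the Siegel parabolic
$P=G\ltimes U$. A rational scalar acts on the $b$-th cohomology of $U$ in the
$m$-th graded piece through the exponent $m+(\ell-b)$, where $0\le b\le\ell$ and
$\ell$ depends on the piece. The centre of a group acts trivially on its
cohomology, so only $(m,b)=(0,\ell)$ survives. This is a shift by $\ell$.
\item Apply Step 2 to infinitesimal deformations of $\delta$. It shows that
$\HH^d_c$, as a module over weight space, has nonzero tensor product with a
divisible module. So it is not torsion, and our point lies on a component of
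full dimension. Cusp forms are dense on such a component.
\item Interpolate triangulations over that component.
\end{enumerate}

\subsection{Related work for CM fields}
Step 2 is close in spirit to the computation of ordinary parts in \cite{Hau} and
\cite[\S5.3]{ACC}, where also only the top cohomology of a unipotent group
survives. A central element is used in \cite[\S4]{McD} as well, to split a
spectral sequence. Fu \cite{FuK} proved a Kostant-type theorem for distribution
modules of generic weight. More recently, Ivan\v ci\'c and McDonald \cite{IM}
determined the infinitesimal character of completed cohomology in terms of Sen
weights, and \cite{AHTW} proves semisimplified local--global compatibility at
$p$ for classical cusp forms with no residual hypothesis. We use none of these
three results.

\subsection{What is simplified}
No statement from \cite{McD} is used, and our deep inputs are ones on which that
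proof also rests: torsion vanishing \cite{CS,Kos}, the facts about $\tG$ in
\cite[\S2]{ACC}, the eigenvariety machine, and \cite{BC,KPX}. The following
parts of the original argument are no longer needed: derived Jacquet functors of
parabolic inductions and of their Bruhat strata; the Chevalley--Eilenberg
construction of a section of the constant term; the comparison of two
$U_p$-actions; the theorem that boundary cohomology is torsion over weight
space; and the detour through Emerton's eigenvariety. Step 4 is essentially
McDonald's, with one auxiliary twist in place of two. We do not reprove the
auxiliary results of \cite{McD} on the geometry of eigenvarieties.

One point needs more care than it receives in \cite{McD}. The available shifts
are sums of multiples of the local degrees $[F_\nu:\Q_p]$, so a shift by exactly
$d-1-i$ need not exist, for instance if $p$ is inert in $F^+\ne\Q$. To cover
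every $p$ we adapt the argument with central units from \cite[\S5.4]{ACC}, and
work over a slightly smaller weight space.

\subsection{Contents}
Sections \ref{s:prelim}, \ref{s:shift}, \ref{s:middle} and \ref{s:tri} contain
Steps 1, 2, 3 and 4 respectively.

\subsection{Notation and conventions}
Let $F^+$ be the maximal totally real subfield of $F$, $c$ the complex
conjugation, $f=[F^+:\Q]$, $d=n^2f$, and $\A^\infty$ the finite adeles of $F^+$.
The coefficient field $L/\Q_p$ is finite, has residue field $\F$, and is
enlarged whenever convenient. ``Analytic'' means $\Q_p$-analytic. Lie algebras
are taken over $\Q_p$, and their duals are $L$-valued.

Normalisations are those of \cite{ACC,McD}. Uniformizers correspond to geometric
Frobenius elements. The algebraic character $a\mapsto\prod_\tau\tau(a)^{k_\tau}$
has $\weight_\tau=-k_\tau$, and $\varepsilon_{\rm cyc}$ has Sen weight $-1$. A
mod $p$ representation of $\Gal_F$ is \emph{generic at} a prime $q\neq p$ if $q$
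splits completely in $F$ and, at each place above $q$, the representation is
unramified and no ratio $\alpha_j/\alpha_{j'}$ ($j\ne j'$) of Frobenius
eigenvalues equals $q$. It is \emph{decomposed generic} if such a $q$ exists.
There are then infinitely many, by Chebotarev's theorem.

\section{Preliminaries on cohomology}\label{s:prelim}

\subsection{The groups}
Let $\tG/\mO_{F^+}$ be the quasi-split unitary group in $2n$ variables of
\cite[\S2.2]{ACC}, and $P=G\ltimes U$ its block upper triangular Siegel
parabolic. The lower right block identifies $G$ with $\on{Res}_{F/F^+}\GL_n$.
The group $U$ is a vector group with $U(F^+)\simeq\Q^d$, on which a scalar
$a\in F^\times$ acts by $(aa^c)^{-1}$. Write $H_p=H(F^+\otimes\Q_p)$.

Choose one place $\nu$ of $F$ above each $p$-adic place of $F^+$, including the
place at which we want to prove Theorem \ref{main}. Then
$\tG_p=\prod_\nu\GL_{2n}(F_\nu)$. The groups $G_p$ and $\tG_p$ have the same
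diagonal torus $T$, and the $\nu$-component of $t\in T$ in $\tG_p$ is
\[
\on{diag}\big(c(t_{n,\nu^c})^{-1},\dots,c(t_{1,\nu^c})^{-1};\
t_{1,\nu},\dots,t_{n,\nu}\big).
\]
A \emph{shuffle} is an ordering of these $2n$ coordinates that preserves the
order within each of the two blocks. We use the same shuffle at every $\nu$, and
number the coordinates of $\tG_p$ accordingly. Let $B_\tG$ be the resulting
upper triangular Borel subgroup and $I_\tG$ its Iwahori subgroup. For
$H\in\{G,P,\tG\}$ put
\[
B_H=B_\tG\cap H_p,\qquad I_H=I_\tG\cap H_p=\oN_HT_0N_H,
\]
where $\oN_H$, $T_0$, $N_H$ are the lower unipotent, diagonal and upper
unipotent parts of $I_H$. These three groups are compact. The groups $B_G$ and
$I_G$ are the standard ones, whatever the shuffle.

Let $T_H^+$ be the monoid of $t\in T$ with $tN_Ht^{-1}\subset N_H$ and
$t^{-1}\oN_Ht\subset\oN_H$, and let $\Delta_H=I_HT_H^+I_H$. Then
$T_P^+=T_\tG^+\subset T_G^+$, and each of these generates the group $T$. Call
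$t\in T_H^+$ \emph{strict} if $\bar n\mapsto t^{-1}\bar nt$ multiplies each
off-diagonal entry of $\oN_H$ by a multiple of $p$. The element
$t_0=\on{diag}(p^{2n-1},\dots,p,1)\in\tG_p$ is strict for all three groups.

Let $U^+=U_p\cap N_\tG$, $\mf u^+=\on{Lie}U^+$ and $\ell=\dim\mf u^+$. Then
$\ell/f$ counts the pairs in which a coordinate of the first block precedes one
of the second. So \emph{$\ell$ can be any multiple of $f$ in $[0,d]$}. Define
characters of $T$ by
\[
\iota(t)=|\det(\on{Ad}t\mid\mf u^+)|_p^{-1},\qquad
\eta(t)=\det(\on{Ad}t\mid\mf u^+)\,\iota(t)^{-1},\qquad
\wt\delta=\delta\eta^{-1}.
\]
For a scalar $a$ the determinant is $N_{F/\Q}(a)^{-\ell/f}$. Hence $\eta$ is
trivial on the scalars $p^\Z$ and on the group of scalars
\[
Z^1=\{a\in(\mO_F\otimes\Z_p)^\times:N_{F/\Q}(a)=1\}.
\]

\begin{lemma}\label{shuffle}
The $2n$-tuple $\wt\delta_\nu^\natural$ is the shuffle of the $n$-tuples
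$\big((\delta^\natural_{n+1-j,\nu^c}\circ c)^{-1}\epsilon^{1-2n}\big)_j$ and
$\delta_\nu^\natural$.
\end{lemma}
\begin{proof}
Consider the $j$-th coordinate of a block, and suppose that $s$ coordinates of
the other block precede it, so that it has position $j+s$. On it, $\eta^{-1}$ is
$\epsilon^{s-n}$ for the first block and $\epsilon^s$ for the second. So the
entry of $\wt\delta_\nu^\natural$ is
$(\delta_{n+1-j,\nu^c}\circ c)^{-1}\epsilon^{1-j-n}$ or
$\delta_{j,\nu}\epsilon^{1-j}$ respectively.
\end{proof}

\subsection{Cohomology and Hecke operators}\label{ss:coh}
Let $S$ be a finite set of rational primes containing $p$ and those ramified in
$F$. Let $K_\tG^p$ be a neat principal congruence subgroup whose level is
supported on $S\setminus\{p\}$. Put $K_H^p=K^p_\tG\cap H(\A^{p,\infty})$, so
that $K_P^p=K_G^p\ltimes K_U^p$, and $K_H=K_H^pI_H$. In statements about $G$
alone, $K_G^p$ may be any sufficiently small level that is maximal outside $S$.

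Let $\T$ and $\wt\T$ be the spherical Hecke algebras of $G$ and $\tG$ outside
$S$, over $\mO_L$. Restriction to $P$ followed by integration along $U$ defines
the Satake map $\mc S:\wt\T\to\T$. Put $\wt x=x\circ\mc S$. The Hecke
polynomials of $\wt x$ are the characteristic polynomials of Frobenius on
$\rho_x\oplus\rho_x^{c,\vee}(1-2n)$ \cite[Proposition-Definition 5.3]{NT16}.

For a $\Delta_H$-module $V$ put
\[
\mc F_H(V)=\{\Phi:H(\A^\infty)\to V\ :\ \Phi(gk)=k_p^{-1}\Phi(g)
\text{ for }k\in K_H\}.
\]
The discrete group $H(F^+)$ acts by left translation. This commutes with
convolution by the Hecke algebra of $H$ outside $S$, through which $\wt\T$ acts
in all three cases. It also commutes with the operators
\[
(\UU_t\Phi)(g)=\sum_{u\in N_H/tN_Ht^{-1}}ut\cdot\Phi(gut)\qquad(t\in T_H^+),
\]
which satisfy $\UU_t\UU_{t'}=\UU_{tt'}$. ``Hecke-equivariant'' refers to both
kinds of operator. By Shapiro's lemma, the cohomology of the locally symmetric
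space $X_H$ of level $K_H$ is
\[
\HH^*(X_H,V)=\HH^*(H(F^+),\mc F_H(V)).
\]
We have $\dim X_G=d-1$ and $\dim X_\tG=2d$. Let $\partial$ be the Borel--Serre
boundary of $X_\tG$ and $\partial_P\subset\partial$ the Siegel stratum. We also
use
\[
\HH_c^*(X_\tG,V),\qquad\HH^*(\partial,V),\qquad\HH^*(\partial,\partial_P;V),
\qquad\HH^*(\partial_P,V)=\HH^*(P(F^+),\mc F_\tG(V)).
\]
Each is computed by $\Hom_{\tG(F^+)}(C_\bullet,\mc F_\tG(V))$ for a complex
$C_\bullet$ of (relative) singular chains on the bordified symmetric space. So
Hecke operators act, compatibly with all long exact sequences.

Let $\sH^*$ denote any of these theories. The spaces involved have finite
homotopy type. Comparing singular with simplicial chains gives the following
standard fact (see \cite[\S2]{Han}).
\begin{itemize}
\item[$(*)$] $\sH^*(V)$ is computed, functorially in $V$, by a bounded complex
$V^{\oplus m_\bullet}$ whose differentials are matrices over $\Z[I_H]$. The
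operator $\UU_t$ is induced by a chain map given by matrices over $\Z[I_HtI_H]$.
\end{itemize}
In particular $\sH^*$ commutes with filtered colimits. Apart from the $\UU_t$,
all of this makes sense for $I_H$-modules. The \emph{mod $p$ cohomology} is
$\sH^*(\F[I_H/I_H(1)])$, where $I_H(1)$ is the pro-$p$ Sylow subgroup. It is the
cohomology with coefficients $\F$ at level $K_H^pI_H(1)$.

\subsection{Locally analytic coefficients}
Let $W$ be a finite-dimensional continuous representation of $B_H$ that is a
successive extension of characters of $T$. Put
\[
A_H(W)=\{\phi:I_HB_H\to W\text{ locally analytic}:
\phi(gb)=b^{-1}\phi(g)\text{ for }b\in B_H\}=\mc C^\la(\oN_H,W).
\]
This is exact in $W$, and $\Delta_H$ acts by
$(\alpha\phi)(g)=\phi(\alpha^{-1}g)$. Evaluation at $1$ identifies
$\mc F_H(A_H(W))$ with the space $\mc A_H(W)$ of functions
$\phi:H(\A^\infty)/K_H^p\to W$ that are locally analytic at $p$ and satisfy
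$\phi(gb)=b^{-1}\phi(g)$ for $b\in T_0N_H$. The formula for $\UU_t$ is
unchanged.

Suppose that $W=\xi^{-1}$ is a character. Then $A_H(W)=\bigcup_rA^r$, where
$A^r$ is the Banach space of functions that are rigid analytic on every residue
class modulo $p^r$ in $\oN_H$, with the Gauss norm. For large $r$, the group
$I_H$ acts continuously and isometrically on $A^r$. We have
\begin{equation}\label{taction}
(t\phi)(\bar n)=\xi(t)^{-1}\phi(t^{-1}\bar nt).
\end{equation}
So a strict $t$ maps $A^{r+1}$ into $A^r$, and acts compactly on each of them.

Call a vector space $M$ with an operator $\UU$ \emph{Fitting} if
$M=M_1\oplus M'$, where $M_1$ is finite-dimensional and $\UU-1$ is nilpotent on
$M_1$ and bijective on $M'$. Equivariant maps respect these decompositions. So
Fitting spaces are closed under kernels and cokernels, as well as under
extensions, and $M\mapsto M_1$ is exact on them.

\begin{lemma}\label{fitting}
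Let $\sH^*$ be one of our theories for $H$, and let $V=A_H(W)$, or $V=A_\tG(W)$
if $H=P$. For strict $t$, the terms of the complex $(*)$ and the groups
$\sH^j(V)$ are Fitting for $\UU_t$.
\end{lemma}
\begin{proof}
We may assume that $W$ is a character. Then $\UU_t$ is compact on
$(A^r)^{\oplus m_j}$, which is therefore Fitting by Riesz theory. The
finite-dimensional summand is independent of $r$, because $\UU_t$ lowers $r$.
Now take the union over $r$.
\end{proof}

Write $M\{x\}$ for the simultaneous generalised eigenspace on which $\T$ has
eigenvalues $x$ and every $\UU_t$, $t\in T_G^+$, has eigenvalue $1$. Define
$M\{\wt x\}$ in the same way from $\wt\T$ and $T_\tG^+$. These functors are
exact on Fitting Hecke modules. For $H=G$ both make sense, and
$M\{x\}\subset M\{\wt x\}$.

\begin{lemma}\label{modp}
Let $H$ be $G$ or $\tG$, and let $y$ be an eigensystem of its Hecke algebra with
$\sH^j(A_H(W))\{y\}\ne0$. Then $y$ is integral, and its reduction occurs in the
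mod $p$ cohomology $\sH^j$.
\end{lemma}
\begin{proof}
We may assume that $W$ is a character. Let $V^\circ$ be the unit ball of $A^r$.
The Riesz projector is continuous, so the image of
$\sH^j(V^\circ)\to\sH^j(A^r)_1$ is a lattice. It is stable under the Hecke
algebra outside $S$, so $y$ is integral.

If the reduction of $y$ does not occur, then some Hecke operator $h$ with $y(h)$
a unit kills the mod $p$ cohomology in degree $j$. The module $V^\circ/p^k$ is a
union of finite $I_H$-modules, whose simple subquotients are summands of
$\F[I_H/I_H(1)]$. So $h$ is locally nilpotent on $\sH^j(V^\circ/p^k)$. Let
$v\ne0$ be a $y$-eigenvector in $\sH^j(A^r)_1$. After scaling, $v$ comes from
some $v_0\in\sH^j(V^\circ)$ with $hv_0=y(h)v_0$. Then $v_0$ vanishes in every
$\sH^j(V^\circ/p^k)$, so it is divisible by every $p^k$. Its image in the
lattice is therefore zero, a contradiction.
\end{proof}

The next estimate serves both for degree shifting and for classicality.

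\begin{lemma}\label{slope}
Let $H$ be $P$ or $\tG$, and let $V''\subset V'\subset A_\tG(\xi^{-1})$ be
$\Delta_H$-submodules meeting each $A^r$ in a closed subspace. Let
$m\ge0$ be an integer with $m>v_p(\xi(t_0))$. Suppose that for each
$\phi\in V'$, the Taylor polynomial of $\phi$ at $1\in\oN_\tG$ of degree $<m$
lies in $V''$. Then $\UU_{t_0}-1$ is bijective on $\sH^*(V'/V'')$.
\end{lemma}
\begin{proof}
If $\phi\in A^r$ vanishes to order $m$ at $1$ and $k\ge r$, then \eqref{taction}
gives $\|t_0^k\phi\|\le|\xi(t_0)|^{-k}p^{-m(k-r)}\|\phi\|$. So for large $k$,
the element $t_0^k$ maps the unit ball $V^\circ$ of
$(V'\cap A^r)/(V''\cap A^r)$ into $pV^\circ$. Then $1-\UU_{t_0}^k$ is bijective
on the $p$-adically complete module $\mc F_H(V^\circ)$, hence on
$\sH^*(V^\circ)[1/p]$, and so is its factor $1-\UU_{t_0}$. Take the colimit over
$r$.
\end{proof}

\subsection{Points of the eigenvariety}\label{ss:points}
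We recall the definition from \cite{Fu}. The complex $(*)$ for $X_G$ with
coefficients $\mc C(I_G,L)$ is a complex $\Pi$ computing completed cohomology.
Thus $\Pi^{\la,N_G}$ is the complex $(*)$ with coefficients
$\mc C^\la(I_G/N_G,L)$. On it, $t\in T_G^+$ acts up to homotopy by the operator
$\UU_t'$ transported from $\phi\mapsto\sum_u\phi(\,\cdot\,ut)$. As in
\cite{McD}, we do not divide this sum by its number of terms. Fix a strict $t$
and let $Y=T_0\times t^\Z$. Emerton's finite slope part \cite[\S3.2]{Eme}
\[
J=\mc L_{b,\,T_0\times t^{\mathbf N}}\big(\mO(\wh Y),\Pi^{\la,N_G}\big)
\]
is dual to a complex of coherent sheaves on the character variety $\wh Y$. The
points of $\mc E^i(K^p)_{\mf m}$ are the eigensystems $(x,\delta)$ of
$\T\times T$ in $\HH^i(J)$ for which $x$ lifts $\mf m$.

\begin{lemma}\label{points}
If $(x,\delta)\in\mc E^i(K^p)_{\mf m}$, then
$\HH^i(X_G,A_G(\delta^{-1}))\{x\}\ne0$.
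\end{lemma}
\begin{proof}
Taking the generalised $\delta|_Y$-eigenspace of $J$ is dual to completing
coherent sheaves at a point, so it commutes with cohomology. By the definition
of $J$, this eigenspace is also the generalised eigenspace of $T_0$ and $\UU_t'$
in $\Pi^{\la,N_G}$.

The generalised $\delta|_{T_0}$-eigenspace of $\mc C^\la(I_G/N_G,L)$ is
$\bigcup_kA_G(W_k)$. Here $W_k$ is the space of functions on $T_0$ of the form
$\delta\cdot(\text{polynomial of degree}<k\text{ in the logarithm})$, under left
translation. Extend this action to $T$ by letting a complement of $T_0$ act
through $\delta^{-1}$. All constituents of $W_k$ are then $\delta^{-1}$, and
$\UU_s'$ is $\delta(s)\UU_s$ times a commuting unipotent operator for each
$s\in T_G^+$. By Lemma \ref{fitting}, the generalised eigenspace of $\UU_t$
commutes with cohomology as well. So the generalised $(x,\delta)$-eigenspace of
$\HH^i(J)$ is $\varinjlim_k\HH^i(X_G,A_G(W_k))\{x\}$. Some term is nonzero, and
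we conclude by d\'evissage in $W_k$.
\end{proof}

\begin{lemma}\label{centre}
Let $z\in F^\times$ be a scalar whose prime-to-$p$ part lies in $K_G^p$, and
$\xi$ a character of $T$ with $\xi(z_p)\ne1$. Then
$\HH^*(X_G,A_G(\xi^{-1}))\{\wt x\}=0$, and hence
$\HH^*(X_G,A_G(\xi^{-1}))\{x\}=0$.
\end{lemma}
\begin{proof}
We have $(\UU_{z_p}\phi)(g)=\xi(z_p)^{-1}\phi(zg)$. A central element of
$G(F^+)$ acts trivially on group cohomology, so there
$\UU_{z_p}=\xi(z_p)^{-1}$. Write $z_p=t/t'$ with $t,t'\in T_\tG^+$. Then
$\UU_t=\xi(z_p)^{-1}\UU_{t'}$, so $\UU_t$ and $\UU_{t'}$ have no common fixed
vector.
\end{proof}

\begin{lemma}\label{twist}
In proving Theorem \ref{main} at $\nu$, we may assume the following, with the
level as in \S\ref{ss:coh}.
\begin{enumerate}
\item[(a)] $\HH^*(X_G,A_G(\delta^{-1}))\{x\}\ne0$, and $\ol\rho_x$ is absolutely
irreducible.
\item[(b)] $\delta|_{Z^1}$ has finite order.
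\item[(c)] $\ol\rho_x\oplus\ol\rho_x^{c,\vee}(1-2n)$ is generic at a prime
$q\notin S$.
\item[(d)] For each $\tau:F_\nu\to\ol\Q_p$, no $\tau$-Sen weight of $\rho_x$ is
congruent modulo $\Z$ to any $-\weight_\tau(\delta_{j,\nu^c}\circ c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{points} gives (a). It persists when we shrink the level and enlarge
$S$, since pullback is injective in characteristic zero. Let $\chi$ be a
continuous character of $\Gal_F$ unramified outside $S$, viewed as an idele
class character. Shrink the level so that $\chi\circ\det$ is trivial on $K_G^p$.
Multiplying functions by $\chi\circ\det$ shows that (a) also holds for the pair
$(\rho_x\otimes\chi,\ \delta\cdot\chi\circ\det)$. The conclusion of the theorem
is invariant under this twist. We twist three times.

By Lemma \ref{centre}, $\delta$ kills a subgroup $E\subset\mO_F^\times$ of
finite index. By class field theory, a small open subgroup of
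$(\mO_F\otimes\Z_p)^\times/\ol E$ is an open subgroup of the Galois group of the
maximal abelian extension of $F$ unramified outside $p$. Take an $n$-th root of
$\delta^{-1}$ on such a subgroup and extend it to that Galois group. Twisting by
this character gives (b).

Next choose $q\notin S$ at which $\ol\rho_x$ is generic, and a prime
$q'\ne p,q$, which we add to $S$. There are Dirichlet characters $\chi$ of
$q'$-power order and conductor for which $\chi(q)$ has arbitrarily large order.
Twisting by $\chi|_{\Gal_F}$ preserves the eigenvalue ratios within each summand
in (c), and multiplies the other ratios by $\ol\chi(q)^{\pm2}$. So a suitable
$\chi$ gives (c).

Finally twist by $\langle\varepsilon_{\rm cyc}\rangle^s$, where $s\in\Z_p$ and
$\langle\cdot\rangle$ is the projection to $1+2p\Z_p$. This preserves (b) and
(c). It moves the two sets of weights in (d) by $-s$ and $s$, so (d) holds for
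all but countably many $s$.
\end{proof}

From now on we assume (a)--(d). We write $\mf m\subset\T$ and
$\wt{\mf m}\subset\wt\T$ for the reductions of $x$ and $\wt x$.

\section{Degree shifting}\label{s:shift}

\subsection{One piece of the Siegel stratum}

\begin{lemma}\label{cell}
For $V=A_\tG(W)$, the space $\HH^j(X_P,V)\{\wt x\}$ is a subquotient of
$\HH^j(\partial_P,V)\{\wt x\}$, naturally in $W$.
\end{lemma}
\begin{proof}
Map $\tG_p$ to the product of Grassmannians $P_p\backslash\tG_p$, and reduce
modulo the uniformizers. The preimages of the Schubert cells are the sets
$P_pwI_\tG$, for $w$ in the Weyl group. For $t\in T_\tG^+$ we have
\[
P_pwI_\tG t=P_pwN_\tG\oN_\tG t\subset P_pwB_\tG I_\tG,
\]
which reduces into the closure of the cell of $w$. So the preimage of a closed
union of cells is stable under right multiplication by $\Delta_\tG$.

Take the preimages of the closure of the cell of $1$ and of its boundary, and
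multiply them by $P(\A^{p,\infty})K_\tG^p$. We get sets
$Y'\subset Y\subset\tG(\A^\infty)$ with $Y\setminus Y'=P(\A^\infty)K_\tG$. They
are stable on the right under $\Delta_\tG$ and, by the Iwasawa decomposition,
under the adelic points of $\tG$ outside $S$. So the functions vanishing on $Y'$
form a Hecke-stable submodule $\mc F'\subset\mc F_\tG(V)$. Restriction to
$P(\A^\infty)$ gives maps of $P(F^+)$-modules
\[
\mc F_\tG(V)\hookleftarrow\mc F'\twoheadrightarrow\mc F_P(V),
\]
and both are split by extension by zero.

The second map is $\wt\T$-equivariant by the Iwasawa decomposition. We check
that it commutes with $\UU_t$. For $g\in P(\A^\infty)$ and $\Phi\in\mc F'$, only
the terms with $ut\in P_pI_\tG$ contribute to $(\UU_t\Phi)(g)$. Write
$u=u'\bar u$, with $u'\in N_P$ and $\bar u\in N_\tG$ in the radical $\ol U$
opposite to $U$. As $P_pI_\tG=P_p(\ol U_p\cap I_\tG)$, the condition says that
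$t^{-1}\bar ut\in N_\tG$. So the sum runs over $N_P/tN_Pt^{-1}$, as required.

The group $\HH^j(P(F^+),\mc F')$ is the cohomology of a union of components of
$\partial_P$, and is Fitting by the proof of Lemma \ref{fitting}. It remains to
apply the exact functor $\{\wt x\}$.
\end{proof}

\subsection{Cohomology of the unipotent radical}

\begin{lemma}\label{unip}
Let $W$ be a representation of $B_G$ as above, inflated to $B_P$. There are
natural isomorphisms
\[
\HH^b(U(F^+),\mc A_P(W))\simeq
\mc A_G\big(W\otimes{\textstyle\bigwedge^b}(\mf u^+)^*\otimes\iota\big),
\]
equivariant for $G(F^+)$, $\wt\T$ and the $\UU_t$ with $t\in T_P^+$.
\end{lemma}
\begin{proof}
Pullback along $P\to G$ embeds $\mc A_G(W\otimes\iota)$ in $\mc A_P(W)$. This is
Hecke-equivariant because $\iota(t)=[U^+:tU^+t^{-1}]$. The group
$U(F^+)\simeq\Q^d$ acts trivially on the submodule, whose cohomology is
therefore $\bigwedge^b\mf u^*\otimes\mc A_G(W\otimes\iota)$, with
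$\mf u=\on{Lie}U_p$. Identifying $\lambda\otimes\phi$ with the function
$g\mapsto\phi(g)\otimes g_p^{-1}\lambda$, we obtain an equivariant map
\[
\theta:\mc A_G\big(W\otimes{\textstyle\bigwedge^b}\mf u^*\otimes\iota\big)
\longrightarrow\HH^b(U(F^+),\mc A_P(W)).
\]
We show that $\theta$ is onto, with the same kernel as restriction from $\mf u$
to $\mf u^+$. This can be checked locally on $G(\A^\infty)/K_G^pT_0N_G$, which
is a disjoint union of sets $g\oN_G$. So we work over $g\Omega$, for a small
compact open $\Omega\subset\oN_G$. There $W$ is a constant factor, and we omit
it.

Over $g\Omega$ we are dealing with functions $\phi(g\bar nu)$ of
$\bar n\in\Omega$ and $u\in U(\A^\infty)/K_U^pU^+$. An element
$\gamma\in U(F^+)$ translates $u$ by
$\gamma_{\bar n}=(g\bar n)^{-1}\gamma(g\bar n)$. Put $U_0=U_p\cap I_P$, which
$\oN_G$ normalises, and $\Gamma=U(F^+)\cap gK_U^pU_0g^{-1}\simeq\Z^d$. By strong
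approximation and Shapiro's lemma, the target of $\theta$ becomes
\[
\HH^b\big(\Gamma,\mc C^\la(\Omega\times U_0/U^+)\big).
\]
For each $\bar n$, the $\gamma_{\bar n}$ with $\gamma\in\Gamma$ span
$U_0/U^+\simeq\Z_p^{d-\ell}$. After shrinking $\Omega$, some $d-\ell$ members of
a basis of $\Gamma$ give a basis of $U_0/U^+$ for all $\bar n\in\Omega$. Let
$\Gamma'$ be their span. In the resulting coordinates, $\Gamma'=\Z^{d-\ell}$
acts on $\mc C^\la(\Omega\times\Z_p^{d-\ell})$ by the usual translations.

Locally analytic functions are those whose Mahler coefficients decay
exponentially, and a difference operator shifts these coefficients. So each
difference operator is onto, and its kernel consists of the functions
independent of that variable. Hence the cohomology of $\Gamma'$ is
$\mc C^\la(\Omega)$, in degree $0$, and inflation gives
\[
\HH^*(\Gamma/\Gamma',\mc C^\la(\Omega))\xrightarrow{\ \sim\ }
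\HH^*\big(\Gamma,\mc C^\la(\Omega\times U_0/U^+)\big).
\]
This map factors through $\HH^*(\Gamma,\mc C^\la(\Omega))$, the source of
$\theta$. So $\theta$ is onto, and its target is free of rank $\binom\ell b$
over $\mc C^\la(\Omega)$.

If $\lambda\in\mf u^*$ kills $\mf u^+$, then $\theta(\lambda)$ is the class of
$\gamma\mapsto\lambda(\gamma_{\bar n})$. Up to sign, this is the coboundary of
the function $\lambda$ on $U_0/U^+$. As $\theta$ respects cup products, it
factors through $\mc C^\la(\Omega)\otimes\bigwedge^b(\mf u^+)^*$. Finally, a
surjection between free modules of the same finite rank is an isomorphism.
\end{proof}

\begin{proposition}\label{shift}
Let $W$ be a finite-dimensional representation of $T$ all of whose constituents
are $\delta^{-1}$. Then, naturally in $W$,
\[
\HH^{j+\ell}(X_P,A_\tG(W\otimes\eta))\{\wt x\}\simeq
\HH^j(X_G,A_G(W))\{\wt x\}.
\]
\end{proposition}
\begin{proof}
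The module $A_\tG(W\otimes\eta)$ consists of sections of a homogeneous vector
bundle over the open subset $I_\tG B_\tG/B_\tG\simeq\oN_\tG$ of the flag
variety. Let $V^m$ be the $\Delta_P$-submodule of sections vanishing to order at
least $m$ along the closed submanifold $I_PB_P/B_P\simeq\oN_P$. The normal
bundle of this submanifold is attached to the representation
$\mf v=\on{Lie}\tG_p/(\on{Lie}P_p+\on{Lie}B_\tG)$ of $B_P$, on which
$B_P\cap U_p$ acts trivially. So
\[
V^m/V^{m+1}=A_P(W\otimes\eta\otimes\Sym^m\mf v^*).
\]
By Lemma \ref{unip}, the Hochschild--Serre spectral sequence for this module is
\[
\HH^a(X_G,A_G(W_{m,b}))\Longrightarrow\HH^{a+b}(X_P,V^m/V^{m+1}),\qquad
W_{m,b}=W\otimes\eta\otimes\Sym^m\mf v^*\otimes
{\textstyle\bigwedge^b}(\mf u^+)^*\otimes\iota,
\]
where $0\le b\le\ell$. All these groups are Fitting, and hence so are the
$\HH^*(X_P,V^m)$.

Choose $e>0$ such that the prime-to-$p$ part of the scalar $z=p^{-e}$ lies in
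$K_G^p$. Then $\eta(z_p)=1$, and $\delta(z_p)=1$ by Lemma \ref{centre} and (a).
The element $z$ acts by $p^{2e}$ on $\mf u^+$. It also acts by $p^{2e}$ on
$\mf v^*$, since $\mf v$ is a quotient of $\on{Lie}\ol U_p$. Finally
$\iota(z_p)=p^{2e\ell}$. So $z_p$ acts on every constituent of $W_{m,b}$ by
\[
p^{2e(m+\ell-b)}.
\]
By Lemma \ref{centre}, only $(m,b)=(0,\ell)$ contributes to the $\wt x$-part,
and $W_{0,\ell}=W$. It remains to note that $\HH^*(X_P,V^m)\{\wt x\}=0$ for
large $m$. By d\'evissage in $W$, this is Lemma \ref{slope} with $V'=V^m$ and
$V''=0$.
\end{proof}

\subsection{Reaching the middle degree}
By Lemma \ref{modp}, the non-Eisenstein ideal $\mf m$ occurs in the mod $p$
cohomology of $X_G$. Together with (c), this is what the following results
require.

\begin{theorem}\label{vanishing}
After localisation at $\wt{\mf m}$, mod $p$ cohomology has these properties.
\begin{enumerate}
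\item Restriction from $\partial$ to $\partial_P$ is an isomorphism
\cite[Theorem 2.4.2]{ACC}.
\item $\HH^j(X_\tG)=0$ for $j<d$, and $\HH_c^j(X_\tG)=0$ for $j>d$
\cite[Theorem 1.1]{CS}, \cite[Theorem 1.3]{Kos}.
\end{enumerate}
\end{theorem}

Let $Q$ be the quotient of $T_0/Z^1$ by its torsion subgroup. It is a free
$\Z_p$-module, and a choice of uniformizers makes it a quotient of $T$. Its
character variety $\wh Q$ is an open polydisc. Let $R$ be the local ring of
$\wh Q$ at the trivial character, and $M_k$ the $L$-dual of $R/\mf m_R^k$. Let
$T$ act on $M_k$ through the inverse of the universal character. The union of
the $M_k$ is the injective hull of the residue field of the domain $R$, so it is
a \emph{divisible} $R$-module.

\begin{theorem}\label{middle}
For a suitable shuffle,
$\varinjlim_k\HH_c^d(X_\tG,A_\tG(\wt\delta^{-1}\otimes M_k))\{\wt x\}\ne0$.
\end{theorem}
\begin{proof}
Put $W_k=\delta^{-1}\otimes M_k$ and
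$\mc H^j=\varinjlim_k\HH^j(X_G,A_G(W_k))\{x\}$. These do not depend on the
shuffle. By (a), there is a least $j_0$ with
$\HH^{j_0}(X_G,A_G(W_1))\{x\}\ne0$. By d\'evissage,
$\HH^{j_0-1}(X_G,A_G(W_k/W_1))\{x\}=0$ for all $k$. So $\mc H^{j_0}\ne0$.

The group of scalars $E=\mO_F^\times\cap K_G^p$ is free of rank $f-1$. It acts
trivially on $\mc A_G(W_k)$, because $E\subset Z^1$ and $\delta(E)=1$ by Lemma
\ref{centre}. Since $\det$ is injective on $E$, every homomorphism $E\to\Q$
extends to $G(F^+)$. So $\HH^*(G(F^+),\Q)\to\HH^*(E,\Q)$ is onto, and the
Leray--Hirsch theorem gives
\[
\HH^*(G(F^+),M)\simeq\HH^*(G(F^+)/E,M)\otimes{\textstyle\bigwedge^*}\Q^{f-1},
\]
naturally in the $\Q[G(F^+)/E]$-module $M$. Hence $\mc H^j\ne0$ for $f$
consecutive values of $j$, which all lie in $[0,d-1]$. For one of them, $d-1-j$
is a multiple of $f$. Choose a shuffle with $\ell=d-1-j$.

Put $V_k=A_\tG(W_k\otimes\eta)=A_\tG(\wt\delta^{-1}\otimes M_k)$. Proposition
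\ref{shift} and Lemma \ref{cell} show that
$\varinjlim_k\HH^{d-1}(\partial_P,V_k)\{\wt x\}\ne0$. By Theorem
\ref{vanishing} and Lemma \ref{modp}, the $\wt x$-parts of
$\HH^*(\partial,\partial_P;V_k)$ and $\HH^{d-1}(X_\tG,V_k)$ vanish. So,
compatibly in $k$,
\[
\HH^{d-1}(\partial_P,V_k)\{\wt x\}\simeq\HH^{d-1}(\partial,V_k)\{\wt x\}
\hookrightarrow\HH_c^d(X_\tG,V_k)\{\wt x\}.\qedhere
\]
\end{proof}

\section{The unitary group in middle degree}\label{s:middle}

Fix a shuffle as in Theorem \ref{middle}. In this section we assume $n\ge2$.

\subsection{A component of full dimension}
Our weight space is the polydisc $\mc W=\wt\delta\cdot\wh Q$ of characters of
$T$, with universal character $\kappa$. Over an affinoid $\Omega\subset\mc W$,
form the complex $(*)$ for $\HH_c^*$ with coefficients in the version of $A^r$
for the $\mO(\Omega)$-valued character $\kappa$. Its terms are orthonormalizable
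and $\UU_{t_0}$ acts compactly. The eigenvariety machine (\cite{Buz},
\cite[\S\S3--4]{Han}) produces the following.
\begin{itemize}
\item A rigid space $\ms X$, finite over a Fredholm hypersurface
$\ms Z\subset\mc W\times\mathbf G_m$, with coherent sheaves $\ms H^j$. Locally,
$\ms H^*$ is the cohomology of the slope $\le h$ part of the complex, which is a
bounded complex of finite projective $\mO(\Omega)$-modules. Locally, $\ms X$ is
the spectrum of the $\mO(\Omega)$-algebra that the Hecke operators generate on
this cohomology.
\item For each $\mO(\Omega)$-module $M$ of finite length, on which $T$ acts by
$\kappa^{-1}$, a natural Hecke-equivariant spectral sequence
\[
\on{Tor}_a^{\mO(\Omega)}(\ms H^b,M)\Longrightarrow
\HH_c^{b-a}(X_\tG,A_\tG(M))_{\le h}.
\]
\end{itemize}
The formula $\xi(t)=\kappa(t)\UU_t$ for $t\in T_\tG^+$ defines a character
$\xi:T\to\mO(\ms X)^\times$. A point $y\in\ms X$ is determined by its
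eigensystem $\wt x_y$ for $\wt\T$ together with $\xi_y$. Replacing $\kappa_y$ by
$\xi_y$ in the coefficients only rescales the $\UU_t$, making their eigenvalues
at $y$ equal to $1$.

Let $b$ be the top degree in which the stalk $\ms H^b_y$ is nonzero. The
spectral sequence identifies $\ms H_y^b\otimes M$ with the $y$-part of
$\HH_c^b(X_\tG,A_\tG(M))$. By Nakayama's lemma,
\begin{equation}\label{fibre}
\HH_c^b(X_\tG,A_\tG(\xi_y^{-1}))\{\wt x_y\}\ne0.
\end{equation}
So $\wt x_y$ is integral, by Lemma \ref{modp}. If it lifts $\wt{\mf m}$, then
$b\le d$ by Theorem \ref{vanishing}.

\begin{proposition}\label{component}
The pair $(\wt x,\wt\delta)$ is a point $y_1$ of $\ms X$. It lies on an
irreducible component of $\on{supp}\ms H^d$ of dimension $\dim\mc W$.
\end{proposition}
\begin{proof}
It is a point by Theorem \ref{middle} and the spectral sequence. As
$\ms H^b_{y_1}=0$ for $b>d$, that theorem says that
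$\ms H^d_{y_1}\otimes_R\varinjlim M_k\ne0$. The second factor is divisible, so
the finite $R$-module $\ms H^d_{y_1}$ is not torsion.
\end{proof}

Let $\ms C$ be the normalisation of such a component, and lift $y_1$ to $\ms C$.
This space is reduced and finite over $\mc W\times\mathbf G_m$. So the ring
$\mO(\ms C)^{\le1}$ of functions bounded by $1$ is compact
\cite[Lemma 7.2.11]{BC}. It receives $\wt\T$, and it is local, being a profinite
domain. Hence $\wt x_y$ lifts $\wt{\mf m}$ for every $y\in\ms C$, and
\eqref{fibre} holds at every such $y$ with $b=d$.

\subsection{Density of cuspidal points}
For $y\in\ms C$, let $C(y)$ be the largest of the numbers $|v_p(\xi_y(t_0))|$
and $|v_p(\xi_{y,j,\nu}(p))|$. Below, $\tau$ runs over the embeddings of all the
chosen $F_\nu$.

\begin{definition}
A point $y\in\ms C$ is \emph{good} if $\xi_y=\mu\psi$, with $\psi$ smooth and
$\mu$ algebraic of exponents $\mu_{\tau,j}$, and the following hold for all
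$\tau$.
\begin{enumerate}
\item[(i)] $\mu_{\tau,j}-\mu_{\tau,j+1}>2nC(y)$ for $1\le j<2n$.
\item[(ii)] The integers $h_{\tau,j}=j-1-\mu_{\tau,j}$ satisfy no relation
$h_{\tau,a}-h_{\tau,b}=h_{\tau,a'}-h_{\tau,b'}$ with four distinct indices.
\end{enumerate}
\end{definition}

\begin{lemma}\label{dense}
There is an irreducible affinoid open $\ms V\subset\ms C$ containing $y_1$ in
which the good points are Zariski dense.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the lattice of algebraic characters of $T_0$ that factor
through $Q$. It has finite index in the lattice of those whose restriction to
the scalars is a power of $N_{F/\Q}$. So its rank is $2nf-2f+1=\dim\mc W$. By
(b) and $\eta(Z^1)=1$, some $\kappa_0\in\mc W$ has finite order on $T_0$. Taking
logarithms, we see that $\kappa_0\Lambda$ is Zariski dense in every connected
affinoid open of $\mc W$ that it meets.

The exponents $2n\cdot2^{2n-j}-(2^{2n}-1)$, for $1\le j\le2n$, have sum zero.
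Use them at every $\tau$. As the shuffle is the same at all places, a positive
multiple $\mu_0$ of this character lies in $\Lambda$. For
$\kappa'\in\kappa_0\Lambda$, the weights $\kappa'\mu_0^{p^k}$ tend to $\kappa'$.
Their gaps in (i) tend to infinity, and they satisfy (ii) for large $k$, by
uniqueness of binary expansions. So the density statement remains true for those
weights in $\kappa_0\Lambda$ that satisfy (ii) and have gaps above any given
bound.

By dimension, the image of $\ms C$ in $\ms Z$ is an irreducible component. This
is again a Fredholm hypersurface \cite[Theorem 4.2.2]{Con}, so its image in
$\mc W$ is Zariski open. Hence some $y_0\in\ms C$ lies over $\kappa_0\Lambda$.
By the construction of $\ms X$, it has a connected affinoid neighbourhood
$\ms V_0$ that is finite and surjective over a connected affinoid open of
$\mc W$. Since $\ms C$ is normal, $\ms V_0$ is irreducible. The function $C(y)$
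is bounded on $\ms V_0$, so the good points are Zariski dense in $\ms V_0$.

Finally we argue as in \cite[Lemma 5.9]{CHJ}. The space $\ms C$ is an increasing
union of affinoid opens. It is connected, so the connected components of these
affinoids that contain $y_1$ also exhaust it. Let $\ms V$ be one that contains
$\ms V_0$. It is normal and connected, hence irreducible, and the lemma follows.
\end{proof}

For dominant $\mu$, let $\mathsf V_\mu$ be the space of algebraic functions
$\phi$ on $\tG_p$ with $\phi(gb)=\mu(b)\phi(g)$ for $b\in B_\tG$. Under left
translation it is the dual of the irreducible representation of highest weight
$\mu$.

\begin{theorem}[{\cite[Theorem 2.4.11 and its proof]{ACC}}]\label{cusp}
Let $\mu$ be dominant and satisfy {\rm(ii)}. Consider the direct limit, over all
levels at $p$, of the groups $\HH_c^d$ for $\tG$ with coefficients
$\mathsf V_\mu$. Each irreducible $\wt\T[\tG_p]$-subquotient of it over
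$\ol\Q_p$ whose eigensystem lifts $\wt{\mf m}$ comes from a cuspidal automorphic
representation of $\tG$ that is cohomological for $\mathsf V_\mu$.
\end{theorem}

The cited proof shows that the non-cuspidal summands of $\HH^d$ vanish at
$\wt{\mf m}$, under two hypotheses. The first is that the Galois representation
of $\wt{\mf m}$ is a sum of two absolutely irreducible representations of
dimension $n$, which holds by (a). The second is that $G$ has no cusp form whose
weight is a Kostant translate of the highest weight of $\mathsf V_\mu$. By
Clozel's purity lemma \cite[Lemme 4.9]{Clo}, such a form would split
$\{h_{\tau,j}\}_j$ into two translates of one $n$-element set, which (ii)
forbids as $n\ge2$. Both hypotheses are self-dual, so Poincar\'e duality gives
the statement for $\HH_c^d$.

\begin{proposition}\label{classical}
Let $y$ be good. There is a cuspidal $\pi$, cohomological for $\mathsf V_\mu$
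and unramified outside $S$, with eigensystem $\wt x_y$. Moreover, $\pi$ can be
chosen so that $\pi_p^{N_\tG}$ contains a nonzero vector on which $\sum_uut$
acts by $\psi(t)$ for all $t\in T_\tG^+$.
\end{proposition}
\begin{proof}
This is the usual control theorem (cf.\ \cite{Che,Urb}), which here follows from
Lemma \ref{slope}. Let $A^{\rm sm}\subset A_\tG(\psi^{-1})$ be the locally
constant functions, and put
$V''=\mathsf V_\mu\otimes A^{\rm sm}\subset V'=A_\tG(\xi_y^{-1})$. Let $m$ be
the smallest gap in (i). An entry in the $j$-th column of $\bar n\in\oN_\tG$,
below the diagonal, is a $j\times j$ minor of the first $j$ columns. So is the
constant $1$. Multiplying such minors shows that $V''$ contains all polynomials
of degree $<m$ on $\oN_\tG$.

By Lemma \ref{slope} and \eqref{fibre}, $\HH_c^d(X_\tG,V'')\{\wt x_y\}\ne0$. By
Shapiro's lemma, $\HH_c^d(X_\tG,V'')$ is the subspace of the direct limit in
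Theorem \ref{cusp} on which $T_0N_\tG$ acts through $\psi$, and
$\UU_t=\psi(t)^{-1}\sum_uut$. Now apply that theorem.
\end{proof}

\section{Trianguline Galois representations}\label{s:tri}

We need three more known results.

\begin{theorem}\label{galois}\leavevmode
\begin{enumerate}
\item \cite[Theorem 2.3.3]{ACC} Under our hypothesis on $F$ and $p$, a cuspidal
$\pi$ as in Proposition \ref{classical} has a semisimple representation
$r_\pi:\Gal_F\to\GL_{2n}(\ol\Q_p)$, which is unramified outside $S$ and matches
its Hecke polynomials. At $\nu$ it is de Rham, with Hodge--Tate weights
$h_{\tau,j}$ and Frobenius-semisimplified Weil--Deligne representation
$\on{rec}(\pi_\nu\otimes|\det|^{(1-2n)/2})$.
\item \cite[Lemma 7.8.11]{BC} Given a continuous pseudocharacter on an integral
affinoid $\ms V$, there is a proper, generically finite surjection
$\ms V'\to\ms V$, with $\ms V'$ reduced and irreducible, over which it is the
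trace of a continuous representation on a vector bundle. The fibres are
semisimple over a dense Zariski open subset.
\item \cite[Theorem 6.3.13]{KPX} Consider a family of representations of
$\Gal_{F_\nu}$ and a tuple of characters $\gamma$ over a reduced rigid space.
Suppose that the fibre at $y$ is strictly trianguline of parameter $\gamma_y$
for a Zariski-dense set of $y$. Then every fibre is trianguline, of parameter
$\gamma_y$ times an algebraic character.
\end{enumerate}
\end{theorem}

A triangulation is strict whenever no ratio of two entries of its parameter is
algebraic. In the next two statements we continue to assume $n\ge2$.

\begin{lemma}\label{goodtri}
Let $y$ be good, and $\pi$ as in Proposition \ref{classical}. Then
$r_\pi|_{\Gal_{F_\nu}}$ is strictly trianguline of parameter
$\gamma=\xi_{y,\nu}^\natural$.
\end{lemma}
\begin{proof}
This is the standard non-criticality argument (cf.\ \cite[Lemma 2.8]{NT21}). The
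vector in Proposition \ref{classical} has nonzero image in the Jacquet module.
So $\pi_\nu$ is a subquotient of the normalised induction of
$\psi_\nu\delta_B^{1/2}$, where $\delta_B$ is the modulus character. The
Weil--Deligne representation of $r_\pi$ at $\nu$ therefore has constituents
$\psi_j'=\psi_{j,\nu}|\cdot|^{1-j}$. The character $\gamma_j$ has smooth part
$\psi_j'$ and weights $h_{\tau,j}$, so
\[
v_p(\psi_j'(p))=v_p(\gamma_j(p))+\sum_{\tau:F_\nu\to\ol\Q_p}h_{\tau,j},
\qquad|v_p(\gamma_j(p))|\le C(y).
\]
By (i), any two of these valuations differ by more than $[F_\nu:\Q_p]$. Hence
the Weil--Deligne representation is $\bigoplus_j\psi_j'$ with zero monodromy,
and no $\gamma_j/\gamma_{j'}$ with $j\ne j'$ is algebraic.

By Berger's equivalence \cite{Ber}, the ordering $\psi_1',\dots,\psi_{2n}'$
defines a triangulation. Its $j$-th parameter $\gamma'_j$ has smooth part
$\psi_j'$ and weights $h'_{\tau,j}$, where $(h'_{\tau,j})_j$ is a permutation of
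$(h_{\tau,j})_j$. A submodule of an \'etale $(\varphi,\Gamma)$-module has
nonnegative degree, so $v_p((\gamma'_1\cdots\gamma'_k)(p))\ge0$ for each $k$.
That is,
\[
\sum_\tau\sum_{j\le k}(h'_{\tau,j}-h_{\tau,j})
\le\sum_{j\le k}v_p(\gamma_j(p))\le2nC(y).
\]
By (i), each inner sum on the left is either zero or larger than $2nC(y)$. So
all of them vanish, and $\gamma'=\gamma$.
\end{proof}

\begin{proposition}\label{big}
There is a representation $r$ of $\Gal_F$ with semisimplification
$\rho_x\oplus\rho_x^{c,\vee}(1-2n)$ such that $r|_{\Gal_{F_\nu}}$ is trianguline
of parameter $\wt\delta_\nu^\natural$ times an algebraic character, and has
$\tau$-Sen weights $\weight_\tau(\wt\delta^\natural_{j,\nu})$, $1\le j\le2n$.
\end{proposition}
\begin{proof}
By Lemma \ref{dense}, evaluation at the good points is injective on the compact
ring $\mO(\ms C)^{\le1}$. So it is a closed embedding into a product of fields.
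The tuple of traces of the $r_\pi$ lies in its image at Frobenius elements,
where it is given by a Hecke operator. By Chebotarev's theorem it does so
everywhere. As in \cite[Proposition 7.1.1]{Che}, we get a continuous
pseudocharacter on $\ms C$. At $y_1$ it is the trace of
$\rho_x\oplus\rho_x^{c,\vee}(1-2n)$.

Restrict it to the affinoid $\ms V$ of Lemma \ref{dense}, and apply Theorem
\ref{galois}(2). The preimage of the good points is Zariski dense in $\ms V'$,
because its closure surjects onto $\ms V$. It stays dense when we discard the
points with non-semisimple fibre. By Lemma \ref{goodtri}, Theorem
\ref{galois}(3) applies with $\gamma=\xi_\nu^\natural$. The $\tau$-Sen
polynomial is analytic on $\ms V'$ and has roots $\weight_\tau(\gamma_j)$ on a
dense set, hence everywhere. Let $r$ be the fibre at a point above $y_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $n=1$. The finite ideles act by translation on the nonzero
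finite-dimensional space in (a), and $F^\times$ acts trivially. An eigenvector
gives an idele class character with Hecke eigenvalues $x$ and component $\delta$
at $p$. By class field theory this character is $\rho_x$, which proves the
theorem.

Now let $n\ge2$. Being irreducible, $\rho_x$ is a subquotient of the
representation $r$ of Proposition \ref{big}. Intersecting a triangulation with a
saturated submodule gives a filtration whose graded pieces embed in the original
ones. A nonzero submodule of the rank one module $\mc R(\gamma_j)$ has the form
$\mc R(\gamma_j\alpha)$ with $\alpha$ algebraic \cite[Corollary 6.2.9]{KPX}.
Quotients are handled by duality. So $\rho_x|_{\Gal_{F_\nu}}$ is trianguline,
and up to an algebraic character its parameter is a subsequence of length $n$ of
$\wt\delta_\nu^\natural$.

The weights of a parameter are the Sen weights. So by (d) and Lemma
\ref{shuffle}, this subsequence contains no entry from the first block, and it
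must be $\delta_\nu^\natural$. Likewise, the $\tau$-Sen weights of $\rho_x$ are
$n$ of the $2n$ Sen weights of $r$, counted with multiplicity, and (d) excludes
those from the first block. The remaining ones are the
$\weight_\tau(\delta_{j,\nu})+j-1$.
\end{proof}

\begin{thebibliography}{AHTW26}\small

\bibitem[ACC+23]{ACC} P.~Allen, F.~Calegari, A.~Caraiani, T.~Gee, D.~Helm,
B.~Le~Hung, J.~Newton, P.~Scholze, R.~Taylor, J.~Thorne, \emph{Potential
automorphy over CM fields}, Ann.\ of Math.\ 197 (2023).

\bibitem[AHTW26]{AHTW} L.~A'Campo, B.~Hevesi, J.~Thorne, D.~Whitmore,
\emph{Local-global compatibility of automorphic Galois representations over CM
fields at $p$}, arXiv:2607.11763.

\bibitem[BC09]{BC} J.~Bella\"iche, G.~Chenevier, \emph{Families of Galois
representations and Selmer groups}, Ast\'erisque 324 (2009).

\bibitem[Ber08]{Ber} L.~Berger, \emph{\'Equations diff\'erentielles $p$-adiques
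et $(\varphi,N)$-modules filtr\'es}, Ast\'erisque 319 (2008).

\bibitem[Buz07]{Buz} K.~Buzzard, \emph{Eigenvarieties}, in $L$-functions and
Galois representations, LMS Lecture Note Ser.\ 320 (2007).

\bibitem[Che04]{Che} G.~Chenevier, \emph{Familles $p$-adiques de formes
automorphes pour $\GL_n$}, J.~reine angew.\ Math.\ 570 (2004).

\bibitem[CHJ17]{CHJ} P.~Chojecki, D.~Hansen, C.~Johansson, \emph{Overconvergent
modular forms and perfectoid Shimura curves}, Doc.\ Math.\ 22 (2017).

\bibitem[Clo90]{Clo} L.~Clozel, \emph{Motifs et formes automorphes: applications
du principe de fonctorialit\'e}, in Automorphic forms, Shimura varieties, and
$L$-functions I (1990).

\bibitem[Col08]{Col} P.~Colmez, \emph{Repr\'esentations triangulines de
dimension 2}, Ast\'erisque 319 (2008).

\bibitem[Con99]{Con} B.~Conrad, \emph{Irreducible components of rigid spaces},
Ann.\ Inst.\ Fourier 49 (1999).

\bibitem[CS24]{CS} A.~Caraiani, P.~Scholze, \emph{On the generic part of the
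cohomology of non-compact unitary Shimura varieties}, Ann.\ of Math.\ 199
(2024).

\bibitem[Eme06]{Eme} M.~Emerton, \emph{Jacquet modules of locally analytic
representations of $p$-adic reductive groups I}, Ann.\ Sci.\ \'ENS 39 (2006).

\bibitem[Fu21a]{Fu} W.~Fu, \emph{A derived construction of eigenvarieties},
arXiv:2110.04797.

\bibitem[Fu21b]{FuK} W.~Fu, \emph{The cohomology of $p$-adic distribution
representations}, arXiv:2111.04232.

\bibitem[Han17]{Han} D.~Hansen, \emph{Universal eigenvarieties, trianguline
Galois representations, and $p$-adic Langlands functoriality}, J.~reine angew.\
Math.\ 730 (2017).

\bibitem[Hau16]{Hau} J.~Hauseux, \emph{Extensions entre s\'eries principales
$p$-adiques et modulo $p$ de $G(F)$}, J.~Inst.\ Math.\ Jussieu 15 (2016).

\bibitem[IM26]{IM} J.~Ivan\v ci\'c, V.~McDonald, \emph{Infinitesimal characters
for the completed cohomology of $\GL_n$ over CM fields}, arXiv:2605.03519.

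\bibitem[Kis03]{Kis} M.~Kisin, \emph{Overconvergent modular forms and the
Fontaine--Mazur conjecture}, Invent.\ Math.\ 153 (2003).

\bibitem[Kos21]{Kos} T.~Koshikawa, \emph{On the generic part of the cohomology
of local and global Shimura varieties}, arXiv:2106.10602.

\bibitem[KPX14]{KPX} K.~Kedlaya, J.~Pottharst, L.~Xiao, \emph{Cohomology of
arithmetic families of $(\varphi,\Gamma)$-modules}, J.~Amer.\ Math.\ Soc.\ 27
(2014).

\bibitem[Liu15]{Liu} R.~Liu, \emph{Triangulation of refined families},
Comment.\ Math.\ Helv.\ 90 (2015).

\bibitem[McD25]{McD} V.~McDonald, \emph{Eigenvarieties over CM fields and
trianguline representations}, arXiv:2504.18319.

\bibitem[NT16]{NT16} J.~Newton, J.~Thorne, \emph{Torsion Galois representations
over CM fields and Hecke algebras in the derived category}, Forum Math.\ Sigma 4
(2016).

\bibitem[NT21]{NT21} J.~Newton, J.~Thorne, \emph{Symmetric power functoriality
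for holomorphic modular forms}, Publ.\ Math.\ IH\'ES 134 (2021).

\bibitem[Sch15]{Sch} P.~Scholze, \emph{On torsion in the cohomology of locally
symmetric varieties}, Ann.\ of Math.\ 182 (2015).

\bibitem[Urb11]{Urb} E.~Urban, \emph{Eigenvarieties for reductive groups},
Ann.\ of Math.\ 174 (2011).

\end{thebibliography}
\end{document}
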